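\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}\newcommand{\cS}{\mathcal S}\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}\newcommand{\g}{\mathfrak g}\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Quantum vertex $\F((t))$-algebras generated by vertex operators: non-degeneracy and counterexamples}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
H. Li proved that every quasi $\cS(x_1,x_2)$-local set of vertex operators generates a weak quantum vertex $\F((t))$-algebra. We show that the word ``weak'' cannot be deleted, even if the module is irreducible and the exchange relations come from a unitary quantum Yang-Baxter operator. On the other hand, scalar exchange relations satisfying a condition on their divisors always give a non-degenerate quantum vertex $\F((t))$-algebra on an absolutely irreducible module. For quantum affine algebras of type $ADE$, with $q$ not a root of unity, we settle Li's non-degeneracy problem for highest weight modules at every level. Non-degeneracy always holds, except for $\slt$ at the critical level, where it can fail.
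\end{abstract}

\section{Introduction}
Frenkel and Jing \cite{FJ} asked for a theory of quantum vertex algebras attached to quantum affine algebras. Building on \cite{EK} and \cite{L1}, Li introduced for this purpose (weak) quantum vertex $\F((t))$-algebras \cite{L3}. His main result, \cite[Theorem 4.8]{L3}, says that for any quasi $\cS(x_1,x_2)$-local subset $U$ of $\E(W)=\Hom(W,W((x)))$, the space $\F((x))\langle U\rangle$ is a weak quantum vertex $\F((t))$-algebra. In particular, the Drinfeld currents on a restricted $U_q(\hat\g)$-module $W$ generate such an algebra $V_W$. A quantum vertex $\F((t))$-algebra carries in addition a unitary quantum Yang-Baxter operator, which exists and is unique if the algebra is non-degenerate. The problem of proving that $V_W$ is non-degenerate for a highest weight module $W$ was raised in \cite{L3}. It was repeated in \cite{L4}, together with the problem of determining $V_W$.

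Much of the later work uses the $\phi$-coordinated modules of \cite{L5}. Quantum vertex algebras were constructed and related to modules for quantum affine algebras in \cite{Ko}, \cite{JKLT}, \cite{K1} over $\C[[\hbar]]$, and in \cite{K2} at roots of unity. Non-degeneracy is known when the adjoint module is absolutely irreducible (\cite{L2}, \cite{L3}), and for certain algebras of Zamolodchikov-Faddeev and Ding-Iohara type (\cite{KL}, \cite{LTW}). In the present paper we study the algebra generated on a given module, where there may be relations that are not known in advance.

We prove two general results on Li's theorem. The first is that its conclusion cannot be strengthened for all $U$. We give four vertex operators on an absolutely irreducible module which generate an algebra with no quantum vertex $\F((t))$-algebra structure at all (Theorem \ref{tcounter}). The second concerns operators that commute up to rational functions. If these functions satisfy a condition on their divisors, then the algebra generated on any absolutely irreducible module is non-degenerate (Theorem \ref{tirr}).

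We then take $\g$ of type $ADE$ and $q$ not a root of unity (Theorem \ref{tmain}). Let $\gamma$ be the scalar by which the central element acts, so that $\gamma=q^k$ at the usual level $k$. We prove that $V_W$ is non-degenerate for all highest weight modules $W$ of a given level if and only if $(\g,\gamma)\ne(\slt,q^{-2})$, and in all these cases we give a basis of $V_W$. Most of the work concerns the special values $\gamma=\pm1,q,q^{-2}$. At level one and in rank at least two the Poincar\'e-Birkhoff-Witt property can fail, and we show that it fails in just one way. For irreducible modules non-degeneracy holds with no exception. Our proofs apply to all non-trivial restricted modules, apart from one case that we leave open: level one modules in rank at least two that are neither irreducible nor of highest weight.

Several tools come from elsewhere. Describing products of currents by symmetric functions goes back to Feigin and Stoyanovsky \cite{FS}, and the zeros of these functions in the quantum case were studied by Ding and Miwa \cite{DM} and by Enriquez \cite{E}. Our use of the density theorem follows an idea of Dong and Mason \cite{DoM}. The example at the critical level rests on a central current, of the kind studied in \cite{DE} and \cite{FR}.

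The plan of the paper is the following. Section 2 treats products of vertex operators. Section 3 contains the general non-degeneracy theorems and Section 4 the counterexample. In Section 5 we state the theorem on quantum affine algebras and begin its proof. Sections 6 and 7 deal with the special levels.

\section{Products of vertex operators}
In this section we express non-degeneracy in terms of operators on $W$, and we describe the generated algebra by Taylor coefficients.

We keep the notation of \cite{L3}; in particular $\F$ has characteristic zero. Let $U\subset\E(W)$ be quasi $\cS(x_1,x_2)$-local and set $V=\F((x))\langle U\rangle$, $Y=Y_\E$, $\one=1_W$. The variable $t$ acts on $V$ as $x$. The symbol $\boxtimes$ indicates that $f(t)$, acting on the $k$-th tensor factor, is identified with the scalar $f(x_k)$. Identities involving a quantum Yang-Baxter operator are read with this identification. The algebra $V$ is \emph{non-degenerate} if all the maps
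$$Z_n:\ u_1\otimes\cdots\otimes u_n\boxtimes f\mapsto f(t+x_1,\dots,t+x_n)Y(u_1,x_1)\cdots Y(u_n,x_n)\one$$
are injective on $V^{\otimes n}\boxtimes\F_*(x_1,\dots,x_n)$. It is then a quantum vertex $\F((t))$-algebra by \cite[Theorem 3.5]{L3}.

We call the elements of $\Hom(W,W((x_1,\dots,x_n)))$ \emph{regular}. On each vector their homogeneous components are Laurent polynomials, so a regular series that vanishes on $x_k=\lambda x_l$ is divisible by $x_k-\lambda x_l$. Regular series form a torsion-free $\F((x_1,\dots,x_n))$-module. Tensoring with the fraction field $K_n$ gives a vector space $\E_n$.

By quasi compatibility, a product of elements of $V$ in distinct variables defines an element of $\E_n$. A linear relation among products taken in the same order holds in $\E_n$ if and only if it holds for iterated Laurent series. Any relation persists when multiplied on either side by $u(y)$, with $u\in V$ and $y$ a new variable. Define
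$$\mu_n:V^{\otimes n}\boxtimes K_n\to\E_n,\qquad u_1\otimes\cdots\otimes u_n\boxtimes f\mapsto f\,u_1(x_1)\cdots u_n(x_n).$$

\begin{lem}\label{lproduct}
Let $Q$ be a nonzero polynomial such that $G=Q\,u_1(x_1)\cdots u_n(x_n)$ is regular. Then
\begin{equation}\label{eproduct}
Q(x+x_1,\dots,x+x_n)Y(u_1,x_1)\cdots Y(u_n,x_n)\one=G(x+x_1,\dots,x+x_n).
\end{equation}
Consequently, $Z_n$ is injective if and only if $\mu_n$ is.
\end{lem}

\begin{proof}
It is enough to treat one $Q$, and the case $n=1$ is the definition of $Y$. For $n>1$ take $Q=Q'(x_2,\dots,x_n)Q''$ with $G'=Q'u_2(x_2)\cdots u_n(x_n)$ regular. Work modulo a fixed power of the ideal $(x_2,\dots,x_n)$. By induction, $H=G'(x+x_2,\dots,x+x_n)$ has its finitely many coefficients in $V$. So $p(z,x)u_1(z)H$ is regular in $z,x$ for some polynomial $p\neq0$. In the identity
$$Q''(z,x+x_2,\dots,x+x_n)\,p(z,x)u_1(z)H=p(z,x)G(z,x+x_2,\dots,x+x_n)$$
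put $z=x+x_1$, use the definition of $Y(u_1,x_1)H$, and cancel $p$. This gives (\ref{eproduct}). The last assertion follows because a regular series is determined by its Taylor expansion along the diagonal.
\end{proof}

\begin{de}
A family $U$ in $\E(W)$ is \emph{diagonal} if for $a,b\in U$ we are given $s_{ab}\in\F(x,y)^\times$, with $s_{ab}(x,y)s_{ba}(y,x)=1$, such that
$$p_{ab}(x,y)\,a(x)b(y)=(p_{ab}s_{ab})(x,y)\,b(y)a(x)$$
for some polynomial $p_{ab}\ne0$ for which $p_{ab}s_{ab}$ is a polynomial.
\end{de}

Let $U$ be diagonal and totally ordered. For a finite multiset $\nu=\{a_1\le\dots\le a_N\}$ in $U$, set
$$P_\nu(z_1,\dots,z_N)=\prod_{k<l}d_{a_ka_l}(z_k,z_l)\cdot a_1(z_1)\cdots a_N(z_N),\qquad P_\nu(x)=P_\nu(x,\dots,x).$$
Here the $d_{ab}\in\F(x,y)^\times$ are chosen so that each $P_\nu$ is regular, and symmetric in the variables attached to equal members. For example, one may take $d_{ab}=p_{ab}$ for $a<b$ and $d_{aa}=d(x,y)p_{aa}(x,y)p_{aa}(y,x)$, where $d$ is a polynomial with $s_{aa}=d(y,x)/d(x,y)$. Such a $d$ exists by Hilbert's Theorem 90.

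Let $\nu'=\{b_l\}$ be a second multiset. The exchange relations give
\begin{equation}\label{eexchange}
\prod_{k,l}p_{a_kb_l}(z_k,z'_l)\,P_\nu(z)P_{\nu'}(z')=\prod_{k,l}(p_{a_kb_l}s_{a_kb_l})(z_k,z_l')\,P_{\nu'}(z')P_\nu(z),
\end{equation}
since polynomials in $z$ alone or in $z'$ alone can be cancelled coefficientwise. Both sides are therefore regular. We also have
\begin{equation}\label{efactor}
P_{\nu+\nu'}(z,z')=\prod_{k,l}r_{kl}(z_k,z'_l)\cdot P_\nu(z)P_{\nu'}(z')
\end{equation}
with nonzero rational functions $r_{kl}$. By (\ref{eexchange}), this identity may be expanded along any linear subspace on which each pair $z_k,z_l'$ remains independent.

Let $\cF_\nu$ be the space of $\F((x))$-linear functionals, vanishing in large degrees, on the ring of series in $\F((x))[[\zeta_1,\dots,\zeta_N]]$ with the same symmetry as $P_\nu$. It is a module for that ring. Set $\cF=\bigoplus_\nu\cF_\nu$ and
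$$\pi(L)=L\bigl(P_\nu(x+\zeta_1,\dots,x+\zeta_N)\bigr)\quad\mbox{for }L\in\cF_\nu .$$
The coefficients of the series $Y(a_1,x_1)\cdots Y(a_N,x_N)\one$, $a_k\in U$, span $V$. Hence $\pi(\cF)=V$ by (\ref{eproduct}). From (\ref{eexchange}) we obtain, for $b\in U$,
\begin{equation}\label{esigma}
\pi(L)(x)\,b(y)=b(y)\,\pi(\sigma_b(y)L)(x)\quad\mbox{in }\E_2,
\end{equation}
where $\sigma_b(y)$ acts on $\cF_\nu$ as multiplication by $\prod_ks_{a_kb}(x+\zeta_k,y)$.

\section{General non-degeneracy theorems}
In this section $U$ is diagonal. We show that the relations among products are stable under a large commutative algebra, and we deduce two non-degeneracy theorems.

For $b\in U$ and an irreducible polynomial $p(x,y)$ involving both variables, let $\omega_{b,p}(a)$ be the order of $s_{ab}$ along $p$. Let $\Omega$ be the $\F$-span of these functions on $U$. We extend them additively to the free abelian group $\Z U$, and denote their common kernel by $\Lambda_0$.

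\begin{de}
The family $U$ is \emph{admissible} if $\prod_as_{ab}^{\lambda_a}=1$ for all $\lambda\in\Lambda_0$ and $b\in U$. It is \emph{separated} if $\Lambda_0=0$.
\end{de}

For a function $\omega$ on $U$ and $r\ge0$, let $\theta(\omega,r)$ act on $\cF_\nu$ as multiplication by $\sum_k\omega(a_k)\zeta_k^r$. These operators commute. They are diagonalizable for $r=0$, and for $r\geq1$ they lower the order of a functional.

Call $u\in\E(W)$ \emph{injective} if $u(x)w\ne0$ for all $w\ne0$. Let $\mathcal A$ be the unital algebra generated by the coefficients of the members of $U$. If $u$ commutes with each $b\in U$ up to a rational function, then
\begin{equation}\label{ekernel}
\{w\in W\mid u(x)w=0\}\ \mbox{ is an $\mathcal A$-submodule.}
\end{equation}
Indeed, for such $w$ the element $u(x)b(y)w$ of $W((x))((y))$ is killed by a nonzero polynomial.

\begin{lem}\label{lstable}
Assume that the members of $U$ are injective. Then the kernel $\mathcal N$ of $\mu_n\circ\pi^{\otimes n}$ on $\cF^{\otimes n}\boxtimes K_n$ is stable under each $\theta(\omega,r)$, $\omega\in\Omega$, acting on any single factor.
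\end{lem}

\begin{proof}
Fix $b\in U$, and let $\sigma(y)=\sigma_b(y)^{\otimes n}$. For $R\in\mathcal N$ write $\sigma(y)R=\sum_{j=1}^mf_j(y)R_j$, with $f_j\in K_n(y)$ linearly independent over $K_n$. Let $\bar R_j$ be the image of $R_j$ in $\E_n$. By (\ref{esigma}), $\sum_jf_j(y)b(y)\bar R_j=0$. Since $b$ commutes with itself up to a scalar,
$$\sum_jf_j(y_l)\,b(y_1)\cdots b(y_m)\bar R_j=0\qquad(1\le l\le m).$$
As $\det(f_j(y_l))\ne0$ and $b$ is injective, each $\bar R_j$ is zero. Thus the locally finite operator $\sigma(y)$ preserves $\mathcal N\otimes K_n(y)$. So does $\sigma^{-1}\partial_y\sigma$, which is multiplication by
\begin{equation}\label{elog}
\sum\partial_y\log s_{ab}(x_k+\zeta,y),
\end{equation}
the sum being over all tensor factors $k$ and all members $a$, with variable $\zeta$, in that factor. After extending scalars to $\overline{K}_n$, every coefficient of the partial fraction expansion of (\ref{elog}) in $y$ preserves $\mathcal N$.

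Fix $k$ and $p$, and let $\alpha$ be a root of $p(x_k,y)$. It is transcendental over $\F$ and algebraic over $\F(x_k)$. Hence it is not a root of $p'(x_l,y)$ for any other irreducible $p'$ or any other $l$. Let $\alpha(\zeta)$ be the power series with $\alpha(0)=\alpha$ and $p(x_k+\zeta,\alpha(\zeta))=0$. Then $\alpha'(0)\ne0$, because $p$ does not divide $\partial_xp$. The coefficient of $(y-\alpha)^{-r-1}$ in (\ref{elog}) is $\sum\omega_{b,p}(a)(\alpha(\zeta)-\alpha)^r$, summed over the $k$-th factor only. The powers of $\alpha(\zeta)-\alpha$ form a topological basis of $\overline K_n[[\zeta]]$, and the lemma follows.
\end{proof}

We call $W$ \emph{absolutely irreducible} if it is an irreducible $\mathcal A$-module with $\End_{\mathcal A}W=\F$.

\begin{thm}\label{tirr}
Let $U$ be an admissible diagonal family of nonzero operators, with $W$ absolutely irreducible. Then $\F((x))\langle U\rangle$ is a non-degenerate quantum vertex $\F((t))$-algebra.
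\end{thm}

\begin{proof}
By (\ref{ekernel}) the members of $U$ are injective. By Lemma \ref{lstable} the operators $\theta(\omega,r)$, $\omega\in\Omega$, act on $V$, and $\ker\mu_n$ is stable under their action on each factor. Suppose $\ker\mu_n\ne0$. Then it contains a joint eigenvector $R\ne0$. This lies in some $V_{\chi_1}\otimes\dots\otimes V_{\chi_n}\boxtimes K_n$, where
$$V_\chi=\{v\in V\mid\theta(\omega,0)v=\chi(\omega)v,\ \ \theta(\omega,r)v=0\ \mbox{ for }\omega\in\Omega,\ r\ge1\}.$$

We claim that all $v\in V_\chi$ commute with $b\in U$ up to one and the same rational function. We may lift $v$ to the sum of those $\cF_\nu$ for which $\omega(\nu)=\chi(\omega)$ for all $\omega$. On $\cF_\nu$,
$$\sigma_b(y)=\prod_as_{ab}(x,y)^{\nu_a}\cdot\exp\sum_{r\ge1}\theta(\ell_r,r),\qquad\ell_r(a)=\frac1{r!}\partial_x^r\log s_{ab}(x,y).$$
By admissibility the first factor depends only on $\chi$ and $b$, and $\ell_r$ vanishes on $\Lambda_0$. On any finite subset of $U$, therefore, $\ell_r$ is an $\F(x,y)$-linear combination of elements of $\Omega$. So the exponential acts trivially on $v$, proving the claim.

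Write $R=\sum f_{j_1\dots j_n}v^{(1)}_{j_1}\otimes\dots\otimes v^{(n)}_{j_n}$. We may assume that the $f_{j_1\dots j_n}$ are power series and that, for each $k$, the $v^{(k)}_j\in V_{\chi_k}$ are linearly independent over $\F((x))$. Multiply $\mu_n(R)=0$ on the left by members of $U$, move them between the factors using the claim, and take coefficients. This gives
$$\sum f_{j_1\dots j_n}v^{(1)}_{j_1}(x_1)A_1v^{(2)}_{j_2}(x_2)\cdots A_{n-1}v^{(n)}_{j_n}(x_n)w=0$$
for all $A_k\in\mathcal A$ and $w\in W$. Each coefficient of this identity evaluates $A_{n-1},\dots,A_1$ successively on finitely many vectors. By the Jacobson density theorem it holds for all $A_k\in\End W$. Taking $A_k$ of rank one, we get
$$\sum f_{j_1\dots j_n}\prod_k\langle w_k^*,v^{(k)}_{j_k}(x_k)w_k\rangle=0\qquad(w_k\in W,\ w_k^*\in W^*).$$
By linear independence, for each $k$ the vectors $(\langle w^*,v_j^{(k)}(x)w\rangle)_j$ span the whole coordinate space over $\F((x))$. Hence $R=0$, a contradiction.
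\end{proof}

\begin{rem}
Admissibility cannot simply be omitted. Two anticommuting Pauli matrices, viewed as constant series, generate $\C((x))\otimes M_2(\C)$, and $Z_2$ kills $T\otimes\one-\one\otimes T$ for every matrix $T$.
\end{rem}

For modules that need not be irreducible we have the following criterion.

\begin{thm}\label{tbasis}
Let $U$ be a separated diagonal family of injective operators. If $P_\nu(x)\ne0$ for all $\nu$, then $\pi:\cF\to V$ is bijective and $V$ is non-degenerate.
\end{thm}

\begin{proof}
As $U$ is separated, Lemma \ref{lstable} applies to $\theta(\delta_a,r)$, where $\delta_a$ is the indicator function of $a\in U$. Power sums generate the ring of symmetric polynomials. So the joint eigenvectors of these operators in $\cF$ are the multiples of the functionals ``evaluation at $\zeta=0$'' in the various $\cF_\nu$. Thus $\mathcal N\ne0$ would imply $P_{\nu_1}(x_1)\cdots P_{\nu_n}(x_n)=0$ for some $\nu_k$. By (\ref{efactor}), $P_{\nu_1+\dots+\nu_n}$ would vanish when the $k$-th group of variables equals $x_k$ for each $k$. Putting all $x_k=x$ contradicts the hypothesis.
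\end{proof}

\section{An algebra with no quantum Yang-Baxter operator}
In this section we show that the word ``weak'' is necessary in \cite[Theorem 4.8]{L3}. Besides $\cS$-locality, we use only two of the axioms in \cite[Definition 3.1]{L3}. These are unitarity, $\cS(x_1,x_2)^{-1}=\cS_{21}(x_2,x_1)$, and
\begin{equation}\label{ehexagon}
\cS(x_1,x_2)(Y(x)\otimes1)=(Y(x)\otimes1)\cS_{23}(x_1,x_2)\cS_{13}(x_1+x,x_2).
\end{equation}

\begin{thm}\label{tcounter}
There is a quasi $\cS(x_1,x_2)$-local set $U\subset\E(W)$ of four elements with the following properties. The module $W$ is absolutely irreducible, the exchange relations are given by a unitary quantum Yang-Baxter operator on the span of $U$, and no operator $\cS$ makes $V=\F((x))\langle U\rangle$ a quantum vertex $\F((t))$-algebra.
\end{thm}

\begin{proof}
On $W_0=\F[h_1,h_2,\dots]$ consider
$$\phi(x)=\exp\sum_{n\ge1}h_nx^n,\qquad\psi(x)=\exp\sum_{n\ge1}\frac{3^n-2^n}nx^{-n}\frac\partial{\partial h_n}.$$
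Each commutes with itself, and $(x-3y)\psi(x)\phi(y)=(x-2y)\phi(y)\psi(x)$. Theorem \ref{tbasis} applies, with $P_\nu=\phi\cdots\phi\,\psi\cdots\psi$. So $\phi,\psi$ generate a non-degenerate algebra $\cB=\bigoplus_n\cB_n$, graded by the number of factors $\phi$.

Let $M$ be the span of the $3\times3$ matrices
$$A=E_{11},\qquad B=E_{21}+E_{22},\qquad C=E_{13}+E_{31}+E_{32}.$$
We have $AB=0$, while the other eight products
\begin{gather*}
A^2=E_{11},\quad BA=E_{21},\quad B^2=E_{21}+E_{22},\quad AC=E_{13},\quad BC=E_{23},\\
CA=E_{31},\quad CB=E_{31}+E_{32},\quad C^2=E_{11}+E_{12}+E_{33}
\end{gather*}
are linearly independent and generate $M_3(\F)$. Set
$$W=\F^3\otimes W_0,\qquad U=\{A\phi,\,B\phi,\,C\phi,\,\psi\}.$$
The algebra $\mathcal A$ contains $M_3(\F)$ and all $h_n$ and $\partial/\partial h_n$, so $W$ is absolutely irreducible. For $T,T'\in M$,
\begin{equation}\label{eflip}
(T'\phi)(x_2)(T\phi)(x_1)=(T'\phi)(x_1)(T\phi)(x_2).
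\end{equation}
Thus the exchange operator is the flip on $M\phi\otimes M\phi$ and is scalar on the other three blocks. It is unitary and satisfies the Yang-Baxter equation.

We have $V=\bigoplus_nV_n$ with $V_n=M^n\otimes\cB_n$, where $M^n$ is the span of the $n$-fold matrix products. From now on we omit the function coefficients from the notation. As $\cB$ is non-degenerate,
$$\ker\mu_2=\bigoplus_{m,n}\ker(M^m\otimes M^n\to M^{m+n})\otimes\cB_m\otimes\cB_n.$$
This lies in $V_{\ge1}\otimes V_{\ge1}$, and its part in $V_1\otimes V_1$ is $A\cB_1\otimes B\cB_1$.

Suppose that $\cS$ exists. By $\cS$-locality and Lemma \ref{lproduct}, $\mu_2\cS(u\otimes v)=v(x_2)u(x_1)$. For $u\in V_m$ and $v\in V_n$ the right side lies in $\mu_2(V_m\otimes V_n)$. Hence $\cS$ preserves $V_{\ge1}\otimes V_{\ge1}$, and so does $\cS^{-1}=\cS_{21}$.

The coefficients of $Y(x)(V_{\ge1}\otimes V_{\ge1})$ span $V_{\ge2}$. By (\ref{ehexagon}) and its equivalent form $\cS^{-1}(Y(x)\otimes1)=(Y(x)\otimes1)\cS_{13}^{-1}\cS_{23}^{-1}$, both $\cS$ and $\cS^{-1}$ preserve $V_{\ge2}\otimes V_{\ge1}$. By unitarity both also preserve $V_{\ge1}\otimes V_{\ge2}$. So $\cS$ induces an invertible operator $\bar\cS$ on $V_1\otimes V_1$. By (\ref{eflip}),
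$$\bar\cS(T\phi\otimes T'\phi)\in T'\phi\otimes T\phi+A\cB_1\otimes B\cB_1.$$
In particular $\eta=\bar\cS(B\phi\otimes A\phi)$ is a nonzero element of $A\cB_1\otimes B\cB_1$.

Apply (\ref{ehexagon}) to $A\phi\otimes B\phi\otimes B\phi$ and take the component in $V_2\otimes V_1$. The left side is zero because $AB=0$. On the right side, $\bar\cS_{13}$ produces $B\phi\otimes B\phi\otimes A\phi$ plus terms with first factor in $A\cB_1$. Those terms contribute only to $(AM\otimes\cB_2)\otimes V_1$. The first term contributes $(Y(B\phi,x)\otimes1)\eta$. This has coefficients in $(BA\otimes\cB_2)\otimes V_1$, and it is nonzero because $\phi$ is invertible. Since $BA\notin AM$, we have a contradiction.
\end{proof}

\section{Quantum affine algebras}
In this section we state our result on Drinfeld currents, and prove the cases that follow directly from Section 3.

Let $\g$ be simple of type $ADE$, with Cartan matrix $(a_{ij})_{i,j\in I}$, and write $i\sim j$ if $a_{ij}=-1$. Let $q\in\C^\times$ be not a root of unity, and set $g_{ij}(x)=(q^{a_{ij}}x-1)/(x-q^{a_{ij}})$. We use the presentation of $U_q(\hat\g)$ in \cite[Section 6]{L3}. Let $W$ be a restricted module on which $\gamma^{1/2}$ acts as a scalar $c\in\C^\times$. The currents $\phi_i(z)$ and $\psi_i(z)$ are power series in $z$ and in $z^{-1}$ respectively, with mutually inverse constant terms. The $\phi_i$ commute with each other, as do the $\psi_i$, and
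\begin{gather*}
\phi_i(z)\psi_j(w)=g_{ij}(z/\gamma w)\,g_{ij}(\gamma z/w)^{-1}\psi_j(w)\phi_i(z),\\
\phi_i(z)X_j^\pm(w)=g_{ij}(z/c^{\pm1}w)^{\pm1}X_j^\pm(w)\phi_i(z),\\
\psi_i(z)X_j^\pm(w)=g_{ij}(w/c^{\pm1}z)^{\mp1}X_j^\pm(w)\psi_i(z),\\
(z-q^{\pm a_{ij}}w)X_i^\pm(z)X_j^\pm(w)=(q^{\pm a_{ij}}z-w)X_j^\pm(w)X_i^\pm(z),\\
[X_i^+(z),X_j^-(w)]=\frac{\delta_{ij}}{q-q^{-1}}\bigl(\delta(z/\gamma w)\psi_i(cw)-\delta(\gamma z/w)\phi_i(cz)\bigr).
\end{gather*}
The Serre relations say that $X_i^\pm$ and $X_j^\pm$ commute if $a_{ij}=0$; the cubic ones are used only in Section 6. Let $U_W=\{\phi_i,X_i^+,X_i^-,\psi_i\}$, ordered so that $\phi<X^+<X^-<\psi$, and let $V_W=\C((x))\langle U_W\rangle$.

We call $W$ \emph{trivial} if all $X_i^\pm$ act as zero. For $W\ne0$ this forces $\gamma^2=1$. A trivial module that is irreducible or of highest weight is one-dimensional, and then $V_W=\C((t))$ is non-degenerate.

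An \emph{ordered monomial} is a vector $a^{(1)}_{-n_1}\cdots a^{(N)}_{-n_N}\one$ of $V_W$, with $a^{(1)}\le\dots\le a^{(N)}$ in $U_W$ and $n_k\ge1$, such that $n_k\ge n_{k+1}$ whenever $a^{(k)}=a^{(k+1)}$, with strict inequality for the currents $X_i^\pm$. If $c=-1$, we add to $U_W$ the currents $\psi_i(-x)-\phi_i(-x)$, which then lie in $V_W$. We say that $V_W$ is \emph{free} if the ordered monomials form a basis over $\C((t))$. A pair $(i,j)$ is \emph{resonant} if $a_{ij}\ne0$ and $\gamma=q^{-a_{ij}}$. We say that $V_W$ is \emph{reduced} if $X_i^+(x)_{-1}X_j^-(x)=0$ for all resonant pairs; Proposition \ref{preduced} gives a basis in that case.

\begin{thm}\label{tmain}
Let $W$ be a non-trivial restricted module as above.

(a) Assume that $\gamma\ne q^{-2}$ if $\g=\slt$, and that $\gamma\ne q$ if $\g\ne\slt$. Then $V_W$ is free and non-degenerate.

(b) If $\g\ne\slt$, $\gamma=q$, and $W$ is a highest weight module, then $V_W$ is non-degenerate, and it is either free or reduced. Both cases occur.

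(c) If $\g=\slt$ and $\gamma=q^{-2}$, there is a highest weight module $W$ for which $V_W$ is degenerate.

(d) If $W$ is irreducible, of any level, then $V_W$ is non-degenerate. So is the larger algebra generated by all $a(\lambda x)$, with $a\in U_W$ and $\lambda\in\C^\times$.
\end{thm}

We shall see that the ordered monomials always span $V_W$. If $V_W$ and $V_{W'}$ are free, with the same $c$, then both are isomorphic to $V_{W\oplus W'}$ by restriction. The same holds for reduced algebras.

We first describe the exchange factors. Assign to the rescaled currents two charges $e^+,e^-$ in the free abelian group on $I\times\C^\times$:
\begin{gather*}
e^\pm(X_i^\pm(\lambda x))=[i,\lambda],\qquad e^\mp(X_i^\pm(\lambda x))=0,\\
e^\pm(\phi_i(\lambda x))=[i,c^{\mp1}\lambda],\qquad e^\pm(\psi_i(\lambda x))=[i,c^{\pm1}\lambda].
\end{gather*}

\begin{lem}\label{lcharges}
Let $U$ be a family of rescaled currents containing all $\phi_i(x),X_i^\pm(x),\psi_i(x)$. Then $U$ is diagonal and admissible, with $\Lambda_0=\ker e^+\cap\ker e^-$. In particular $U_W$ is separated if $\gamma\ne1$. The members of $U$ are injective if $W$ has no nonzero trivial submodule.
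\end{lem}

\begin{proof}
The defining relations give $s_{ab}=s^+_{ab}s^-_{ab}$, where $s_{ab}^\pm=g_{ij}(\lambda x/\lambda'y)^{\pm1}$ if $e^\pm(a)=[i,\lambda]$ and $e^\pm(b)=[j,\lambda']$, and $s^\pm_{ab}=1$ if one of these charges is zero. So it suffices to show that $e^\pm$ vanish on $\Lambda_0$. Let $\sum f_i(\lambda)[i,\lambda]$ be a charge of an element of $\Lambda_0$. Taking $b=X_j^\pm(x)$ and $p=y-q^2\lambda x$ gives
$$f_j(\lambda)-f_j(q^4\lambda)+\sum_{i\sim j}\bigl(f_i(q^3\lambda)-f_i(q\lambda)\bigr)=0.$$
If $f\neq0$, choose $\lambda$ in its support such that no $q^k\lambda$ with $k>0$ is in the support. Then all $f_j(\lambda)$ vanish, a contradiction.

The currents $\phi_i,\psi_i$ have invertible constant terms. The kernel of $X_j^\pm$ is a submodule by (\ref{ekernel}). If it is nonzero, the last defining relation shows that $\gamma^2=1$ and that $\phi_j$ is constant on it. Write $\phi_i(z)=\phi_{i,0}\exp\sum_{n\ge1}h_{i,n}z^n$, so that
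\begin{equation}\label{eh}
[h_{i,n},X_j^\pm(y)]=\mp\tfrac1n(q^{na_{ij}}-q^{-na_{ij}})(c^{\pm1}y)^{-n}X_j^\pm(y).
\end{equation}
Since $h_{j,1}$ acts as zero on the kernel, so do $X_k^+$ and $X_k^-$ whenever $a_{jk}\ne0$. The Dynkin diagram is connected, so the kernel is a trivial submodule.
\end{proof}

An irreducible module has countable dimension over $\C$, so it is absolutely irreducible. Thus part (d) follows from Lemma \ref{lcharges} and Theorem \ref{tirr}.

\emph{Until the end of Section 6 we assume $\gamma^2\ne1$.} We choose
$$d_{X_i^\pm X_j^\pm}=\frac{z-q^{\pm a_{ij}}w}{(z-w)^{\delta_{ij}}}\quad(a_{ij}\ne0),\qquad d_{X_i^+X_i^-}=d_{X_i^-X_i^+}=(z-\gamma w)(\gamma z-w),$$
and $d=1$ for all other pairs. With these factors the currents $X$ in $P_\nu$ can be permuted at the cost of a sign. So $P_\nu$ is regular and symmetric, the divisions by $z-w$ being possible by antisymmetry. By (\ref{eproduct}),
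$$Y(a_1,\zeta_1)\cdots Y(a_N,\zeta_N)\one=u(\zeta)\Delta(\zeta)P_\nu(x+\zeta),$$
where $u$ is a unit of $\C((x))[[\zeta]]$ and $\Delta$ is the product of the Vandermonde determinants of the groups of equal currents $X$. The ordered monomials are coefficients of this series. The top degree parts of the corresponding functionals are dual to the basis of products of Schur and monomial symmetric polynomials. Hence the ordered monomials are the image under $\pi$ of a basis of $\cF$. By Theorem \ref{tbasis},
\begin{equation}\label{ecriterion}
V_W\mbox{ is free and non-degenerate if $P_\nu(x)\ne0$ for all $\nu$.}
\end{equation}

\begin{lem}\label{lrestrict}
Let $\varepsilon=\pm1$, $a=X_i^\varepsilon(z)$ and $b=X_i^{-\varepsilon}(y)$, and let $\nu$ contain no current $\phi$. Up to a nonzero constant,
$$P_{\nu+a+b}\big|_{y=\gamma^\varepsilon z}=z^2\phi_i(c^\varepsilon z)\,P_\nu\prod_{a'\in\nu}\rho_{a'},$$
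where for $a_{ij}\ne0$
$$\rho_{a'}=\begin{cases}(z'-q^{-\varepsilon a_{ij}}z)(z'-\gamma^{2\varepsilon}z)^{\delta_{ij}}&\mbox{if }a'=X_j^\varepsilon(z'),\\
(z'-q^{\varepsilon a_{ij}}\gamma^\varepsilon z)(z'-\gamma^{-\varepsilon}z)^{\delta_{ij}}&\mbox{if }a'=X_j^{-\varepsilon}(z'),\end{cases}$$
and $\rho_{a'}=1$ otherwise. On $y=\gamma^{-\varepsilon}z$ the same formula holds with $P_\nu\,\psi_i(c^{-\varepsilon}z)$ in place of $\phi_i(c^\varepsilon z)P_\nu$, and with $q,\gamma$ inverted in $\rho_{a'}$.
\end{lem}

\begin{proof}
Let $A(z,w)=(z-\gamma w)(\gamma z-w)X_i^+(z)X_i^-(w)$. The commutator $[X_i^+(z),X_i^-(w)]$ is $A$ times the difference of the two expansions of $1/(z-\gamma w)(\gamma z-w)$. Comparing delta functions gives
\begin{equation}\label{eA}
A(z,\gamma z)=\frac{\gamma(\gamma^2-1)}{q-q^{-1}}z^2\phi_i(cz),\qquad A(\gamma w,w)=\frac{\gamma(\gamma^2-1)}{q-q^{-1}}w^2\psi_i(cw).
\end{equation}
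Move $a,b$ to the left of the other currents $X$ for the first formula, and to their right for the second. Then $\rho_{a'}$ is the restriction of $d_{aa'}d_{ba'}$, in which the denominators cancel.
\end{proof}

\begin{prop}\label{preduced}
If $V_W$ is reduced, we may divide $d_{X_i^+X_j^-}$ by $z-w$ for each resonant pair. For this normalization $\pi$ is bijective, and $V_W$ is non-degenerate. In particular, $V_W$ is free and non-degenerate when there is no resonant pair.
\end{prop}

\begin{proof}
By hypothesis $P_\nu$ vanishes on each of the hyperplanes $z=w$ in question, so the new products are regular. By Theorem \ref{tbasis} it suffices to show that they do not vanish on the diagonal. Let $\nu$ be minimal with $P_\nu(x)=0$. It contains no $\phi_i$, since $\phi_i(x)$ is invertible. It contains some $a=X_i^\varepsilon$, since a product of currents $\psi$ has an invertible constant term. Let $b=X_i^{-\varepsilon}(y)$. By (\ref{efactor}), $P_{\nu+b}$ vanishes when all variables other than $y$ equal $x$.

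Now use Lemma \ref{lrestrict} on $y=\gamma^\varepsilon z$. The only factors of $\rho_{a'}$ vanishing at $z'=z$ are those $z'-q^{\varepsilon a_{ij}}\gamma^\varepsilon z$ that belong to resonant pairs, and the new normalization cancels them. The other new denominators are nonzero at our point, as $\gamma\ne1$. Hence $P_{\nu-a}(x)=0$, contrary to minimality.
\end{proof}

\section{The resonant levels}
In this section $\gamma=q$ or $\gamma=q^{-2}$, and $P_\nu$ has its original normalization. Zeros of $\rho_{a'}$ now prevent us from removing a current. We overcome them by first inserting many further currents at suitable points.

Suppose that $P_\nu(x)=0$ for some $\nu$. We cancel the factors $\phi$, and keep the factors $\psi_i(x)$ as a fixed right-hand factor in the products below. A \emph{particle} $X_i^\pm[n]$, $n\in\Z$, is the current $X_i^\pm$ with variable $q^nx(1+\xi)$. For a multiset $\mathbf c$ of particles, each member has its own coordinate $\xi$, and $P_{\mathbf c}$ is a power series in these coordinates with coefficients in $\E(W)$. We call $\mathbf c$ \emph{null} if the constant term is zero. A set of particles is null if it supports a null multiset. Thus $\{X_i^\pm[0]\mid i\in I\}$ is null, and the empty set is not.

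A \emph{wheel} is a set of three particles whose product $P$, without the factors $\psi$, has zero constant term. By (\ref{efactor}), any product containing a wheel vanishes where its three coordinates agree. For $i\sim j$, the set
\begin{equation}\label{eserre}
\{X_i^\pm[n-1],\ X_j^\pm[n],\ X_i^\pm[n+1]\}
\end{equation}
is a wheel. Indeed, by a formal identity of Enriquez \cite[Sections 2 and 3]{E}, the cubic Serre sum in $X_i^\pm(z_1),X_i^\pm(z_2),X_j^\pm(w)$ is $P$ times a sum of two nonzero products of delta functions, supported on $(z_1,z_2)=(qw,q^{-1}w)$ and on $(q^{-1}w,qw)$. For $\gamma=q$, the second formula of Lemma \ref{lrestrict} gives the further wheels
\begin{equation}\label{ewheel}
\{X_i^+[n],X_i^-[n-1],X_j^-[n]\}\quad(j\sim i),\qquad\{X_i^+[n],X_i^-[n-1],X_i^-[n-3]\}.
\end{equation}
All these facts remain true under the \emph{reflection} $X_i^\pm[n]\mapsto X_i^\mp[-n]$.

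Given $a=X_i^\varepsilon[n]$, let $b$ be the particle $X_i^{-\varepsilon}$ placed at $\gamma^\varepsilon q^nx$. Call a particle $a'$ an \emph{obstacle} for $a$ if $\rho_{a'}$ vanishes at the origin. At the present levels $\rho_{a'}$ is then a unit times $\xi_a-\xi_{a'}$. Note that $a$ is not an obstacle for itself.

\begin{lem}\label{lremove}
Let $S\subset S'$ be finite sets of particles, with $S$ null and $a\in S$. Suppose that the obstacles $a'\in S'$ for $a$ can be divided into two types as follows.

(i) $\{b,a',e\}$ is a wheel for some $e\in S'\setminus\{a\}$ that is not an obstacle of type (i).

(ii) $a'\notin S$, and $\{a,a',e\}$ is a wheel for some $e\in S'\setminus\{a\}$ that is not an obstacle.

\noindent Then $S'\setminus\{a\}$ is null.
\end{lem}

\begin{proof}
Take a null multiset $\mathbf c$ in $S$, with $m$ copies of $a$ and $n_1$ members of type (i). Add more than $n_1$ copies of each particle of type (ii), say $n_2$ in total. Then add more than $mn_2+n_1$ copies of each non-obstacle in $S'\setminus\{a\}$. Let $\mathbf c_k$ be the resulting multiset with only $k$ copies of $a$ retained. Set $\Pi_k=\prod(\xi_\alpha-\xi_\beta)$, where $\alpha$ runs over the copies of $a$ and $\beta$ over the members of type (ii).

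On $\xi_\alpha=\xi_\beta$, both $P_{\mathbf c_k}$ and $F=P_{\mathbf c_k+b}$ are divisible by the product of the $\xi_\alpha-\xi_e$ over all copies of the particle $e$ in (ii). Hence their homogeneous components of degree at most $mn_2+n_1$ are divisible by $\Pi_k$.

We prove by descending induction that $P_{\mathbf c_k}$ has order greater than $kn_2$; the case $k=0$ is the lemma. By (\ref{efactor}), $P_{\mathbf c_m}$ vanishes when the coordinates of $\mathbf c$ are zero. The polynomial $\Pi_m$ does not, because particles of type (ii) lie outside $S$. This proves the case $k=m$.

Assume the assertion for $k\geq 1$, and suppose that $P_{\mathbf c_{k-1}}$ has order exactly $(k-1)n_2$. Write $F=\Pi_kG$ modulo terms of degree greater than $kn_2+n_1$, with $\deg G\le n_1$. By Lemma \ref{lrestrict}, the restriction of $F$ to $\xi_b=\xi_\alpha$ has order exactly $(k-1)n_2+n_2+n_1$. So $G\ne0$.

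If $a'$ is a member of type (i), the restriction of $F$ to $\xi_b=\xi_{a'}$ is divisible by more than $n_1$ distinct linear forms $\xi_b-\xi_e$. None of these divides $\Pi_k$, so $G$ vanishes on $\xi_b=\xi_{a'}$. Therefore $G$ is a nonzero multiple of $\prod_{a'}(\xi_b-\xi_{a'})$, and $F$ contains a nonzero term proportional to $\xi_b^{n_1}\Pi_k$. But by (\ref{efactor}) and the induction hypothesis, $F$ has order greater than $kn_2$ in the coordinates other than $\xi_b$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}(a) for $\gamma^2\ne1$]
By Proposition \ref{preduced}, only the case $\gamma=q^{-2}$, $\g\ne\slt$ remains. By (\ref{ecriterion}) it suffices to show that $S=\{X_i^\pm[0],X_i^-[-1]\mid i\in I\}$ is not null. Suppose it is. The only obstacle for $X_i^+[0]$ in $S$ is $X_i^-[0]$. Here $b=X_i^-[-2]$, so the obstacle is of type (i) by (\ref{eserre}), with $e=X_j^-[-1]$ for any $j\sim i$. Thus we can remove all $X_i^+[0]$. Among particles $X^-$, the obstacles for $X_i^-[n]$ have exponents $n-1$, $n+2$ and $n+4$. So we can remove all $X_i^-[-1]$, and then all $X_i^-[0]$. This makes the empty set null, which is false.
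\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}(b)]
By (\ref{ecriterion}) and Proposition \ref{preduced}, we must show that $V_W$ is reduced if some $P_\nu(x)$ vanishes. Since $\gamma=q$, the obstacles for $a=X_i^+[n]$ are
$$X_i^+[n\pm2],\quad X_i^-[n-1],\quad X_i^-[n+3],\quad X_j^+[n+1],\quad X_j^-[n]\qquad(j\sim i),$$
and $b=X_i^-[n+1]$.

\emph{Step 1: reduction to one node.} Consider a null set with even exponents, supported on a subtree of the Dynkin diagram. Let $i$ be a leaf of this subtree, with neighbour $j$. Take $a=X_i^+[n]$ in the set with $n$ least, and adjoin $e=X_j^-[n+2]$. The possible obstacles are $X_i^+[n+2]$ and $X_j^-[n]$. Both are of type (i), by (\ref{ewheel}) and (\ref{eserre}). Repeating this, we remove all particles $X_i^+$, and by reflection all particles $X_i^-$, while adding only particles at the node $j$ with even exponents. Removing leaves one at a time, we obtain a null set with even exponents at any prescribed node $j$.

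\emph{Step 2: reduction to one sign.} Remove the particles $a=X_j^+[n]$ in increasing order of $n$, each time adjoining $X_j^-[n-1]$ and $X_j^-[n-3]$. The odd exponents introduced earlier are at most $n-3$. So the possible obstacles are $X_j^-[n-1]$, which is new, and $X_j^+[n+2]$. By the second wheel in (\ref{ewheel}), the former is of type (ii) with $e=X_j^-[n-3]$, and the latter is of type (i) with $e=X_j^-[n-1]$. We obtain a null set of particles $X_j^-$ alone. By reflection we also obtain one of particles $X_j^+$ alone.

\emph{Step 3: integrability.} Let $v$ be the highest weight vector. Then $\psi_i(z)v$ is a nonzero constant multiple of $v$, while $X_j^-(z)v$ and $z^{-1}X_j^+(z)v$ are power series. By symmetry, the product $P$ of $m$ currents $X_j^-$ sends $v$ to a power series. Setting the variables equal to zero one at a time, we find that its constant term is $(X_{j,0}^-)^mv$. So Step 2 gives $(X_{j,0}^-)^mv=0$ for large $m$, and likewise $(X_{j,-1}^+)^mv=0$.

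Up to Cartan factors these modes are the lowering Chevalley generators of the copy of $U_q(\widehat{\mathfrak{sl}}_2)$ at the node $j$ \cite{B}. Thus $v$ generates an integrable highest weight module of level one for it. As $q$ is not a root of unity, such a module is irreducible (\cite[Chapter 6]{Lu}, \cite{ARS}). Up to a twist by signs, it is one of the vertex representations of \cite{FJ}. There $X^-(w)X^-(w')$ is $(w-w')(w-q^2w')$ times a regular series (cf. \cite{DM}). Hence $P_{X_j^-X_j^-}(x,q^2x)$ kills $v$. By (\ref{ekernel}) it is zero on $W$.

\emph{Step 4.} Let $i\sim j$, and let $F$ be the product $P$ of $X_j^+(y)$, $X_i^+(z)$, $X_j^-(w)$ and $X_j^-(w')$. By Step 3, $F'=F/(w'-q^2w)$ is regular. Evaluate it at $z=w=x$, $y=qx$, $w'=q^2x$ in two ways, using Lemma \ref{lrestrict}. On $y=qw$ it is divisible by $z-w$, so the value is zero. On $y=w'/q$ the value is an invertible series times $P_{X_i^+X_j^-}(x)$. Hence $V_W$ is reduced.

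Finally, Step 3 shows that $V_W$ is free whenever some $X_{j,0}^-$ is not nilpotent on $v$, for example for Verma modules. On the vertex representations of \cite{FJ}, $X_i^+(z)X_j^-(w)$ is $z-w$ times a regular series for $i\sim j$, so there $V_W$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}(c)]
Let $\g=\slt$ and $\gamma=q^{-2}$. Let $M=\bigoplus_{n\ge0}M_n$ be the Verma module, with its homogeneous grading, generated by $v$ with $\psi(z)v=\kappa v$ and $\kappa^2=-\gamma$. Set $B(x)=A(x,x)$, with $A$ as in (\ref{eA}).

By Lemma \ref{lrestrict}, the product $P$ of $X^\pm(y)$, $X^+(x)$ and $X^-(x)$ vanishes at $y=\gamma x$ and at $y=\gamma^{-1}x$. Dividing it by $(y-\gamma x)(\gamma y-x)$ gives a regular series $R^\pm$ such that
$$X^\pm(y)B(x)=f_\pm(x/y)R^\pm,\qquad B(x)X^\pm(y)=f_\pm(y/x)R^\pm,$$
where $f_\pm(s)=(1-s)/(1-\gamma^{\mp1}s)\in\C[[s]]$. Write $\phi(z)=\phi_0\exp\sum h_nz^n$ and $\psi(z)=\psi_0\exp\sum h_n'z^{-n}$, and set
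$$E(x)=\exp\Bigl(-\sum_{n\ge1}\frac{h_n(x/c)^n}{1+\gamma^{-n}}\Bigr),\qquad E'(x)=\exp\Bigl(-\sum_{n\ge1}\frac{h'_n(cx)^{-n}}{1+\gamma^{-n}}\Bigr).$$
From (\ref{eh}) and $[h_n',X^\pm(y)]=\pm\frac1n(q^{2n}-q^{-2n})(c^{\mp1}y)^nX^\pm(y)$ we get
$$X^\pm(y)E(x)=f_\pm(x/y)^{-1}E(x)X^\pm(y),\qquad E'(x)X^\pm(y)=f_\pm(y/x)^{-1}X^\pm(y)E'(x).$$
Put $T(x)=E(x)B(x)E'(x)=\sum_nT_nx^{n+2}$. Both $X^\pm(y)T(x)$ and $T(x)X^\pm(y)$ equal $E(x)R^\pm E'(x)$. By (\ref{eA}), $T$ also commutes with $\phi$ and $\psi$. So $T_n$ is a module endomorphism of $M$ of degree $n$.

We have $A(z,w)v\in zM[[z,w]]$. By (\ref{eA}) its part of degree two is
$$(q-q^{-1})^{-1}z\bigl(\kappa(\gamma z-w)-\gamma\kappa^{-1}(z-\gamma w)\bigr)v,$$
which vanishes at $z=w$ by the choice of $\kappa$. Its part of degree three vanishes at $z=\gamma w$. Comparing the coefficients of $z^3$ and $zw^2$, we find that this part is
$$z(z-\gamma w)(\gamma z\,X_{-1}^+X_0^-v-w\,X_0^-X_{-1}^+v).$$
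The two vectors here are linearly independent in the Verma module. Hence $T_n=0$ for $n\le0$, and $T_1v\ne0$.

Let $W=M/\sum_{m,n}T_mT_nM$. The submodule lies in degrees at least two, so $B$ is a nonzero element of $V_W$. On $W$ we have $T(x_1)T(x_2)=0$, and therefore $B(x_1)B(x_2)=0$. Thus $Z_2(B\otimes B)=0$.
\end{proof}

\section{The levels with $\gamma^2=1$}
In this section we complete the proof of Theorem \ref{tmain}(a). When $\gamma^2=1$, the currents $\phi_i(cx)$ and $\psi_i(x/c)$ have the same charges, and a separate argument is needed to tell them apart.

Let $\Gamma$ be the finite group generated by $c$. For $\alpha=(i,\eta)\in I\times\Gamma$ set
$$\phi_\alpha=\phi_i(c\eta x),\quad\psi_\alpha=\psi_i(\eta x/c),\quad X_\alpha^+=X_i^+(\eta x),\quad X_\alpha^-=X_i^-(\gamma\eta x).$$
These currents generate an algebra $V^\Gamma\supset V_W$. All coefficients of the $\phi_\alpha$ and $\psi_\alpha$ commute. So these currents generate a commutative subalgebra $\mathcal C$, consisting of the polynomials in their derivatives.

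\begin{lem}\label{lcartan}
If $W$ is non-trivial, the derivatives of all orders of the $\phi_\alpha$ and $\psi_\alpha$ are algebraically independent over $\C((x))$.
\end{lem}

\begin{proof}
The elements $h_{j,1}$ kill every trivial module, so by (\ref{eh}) an extension of trivial modules is trivial. Dividing by the largest trivial submodule, we may assume that all currents are injective.

Identify the sum of the $\cF_\nu$ involving only $\phi_\alpha,\psi_\alpha$ with the polynomial ring in their Taylor coefficients $a^{(s)}$. Then $\theta(\delta_a,r)$ is the derivation $a^{(s)}\mapsto a^{(s-r)}$. By Lemmas \ref{lstable} and \ref{lcharges}, the ideal $J$ of relations is stable under all $\theta(\delta_{\phi_\alpha}+\delta_{\psi_\alpha},r)$. Invert the $\phi_\alpha$ and put $\tau_\alpha=\psi_\alpha/\phi_\alpha$. These derivations kill all $\tau_\beta^{(s)}$. If $J\ne0$, we take a joint eigenvector as in Theorem \ref{tbasis} and cancel powers of the $\phi_\alpha$. This gives a nonzero polynomial relation among the $\tau_\alpha^{(s)}$ alone. We show that none exists.

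The determinant of $(q^{na_{ij}}-q^{-na_{ij}})$ is a nonzero Laurent polynomial in $q^n$, so it is nonzero for $n\ge n_0$, say. We claim that a nonzero polynomial $F$ in the $h_{i,n}$, $n\ge n_0$, kills no vector $w\neq0$. By (\ref{eh}), $X_j^+(y)F(h)=F(h+\beta_j(y))X_j^+(y)$, where the translations $\beta_j(y)$, for $j\in I$ and $y\in\C^\times$, span all directions in the variables of $F$. If $F$ is not constant, then for some $j$
$$F(h+\beta_j(y))=F+y^{-1}F_1+\dots+y^{-k}F_k,\qquad k\ge1,\quad F_k\ne0,\quad\deg F_k<\deg F.$$
If $Fw=0$, then $F_k$ kills the lowest nonzero coefficient of $X_j^+(y)w$. The claim follows by induction on the degree.

Let $R$ be the commutative algebra generated by the coefficients of the $\phi_i,\psi_i$, and fix $w\ne0$. By the claim, $R/\mathrm{Ann}(w)$ maps to a field $L$ in which the $h_{i,n}$, $n\ge n_0$, are algebraically independent. Only finitely many coefficients of the $\psi_i$ are nonzero in $L$. So for some $n_1$, the $h_{i,n}$ with $n\ge n_1$ are algebraically independent over the field generated by these coefficients and the remaining $h_{i,n}$.

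The derivation $\partial/\partial h_{i,n}$, $n\geq n_1$, sends $\tau_{(j,\eta)}\in L((x))$ to $-\delta_{ij}(c\eta x)^n\tau_{(j,\eta)}$. Hence the ideal of relations over $\C((x))$ among the $\tau_\alpha^{(s)}\in L((x))$ is stable under
$$\sum_{\eta,r}(c\eta)^n\binom nrx^{-r}\theta(\delta_{\tau_{(i,\eta)}},r)\qquad(n\ge n_1).$$
The sequences $(c\eta)^n\binom nr$ are linearly independent, so the ideal is stable under each $\theta(\delta_{\tau_\alpha},r)$. If nonzero, it would contain a monomial in the $\tau_\alpha$. This is impossible, as each $\tau_\alpha$ is a nonzero element of the field $L((x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}(a) for $\gamma^2=1$]
Put $H_\alpha=(\psi_\alpha-\phi_\alpha)/(q-q^{-1})$. By \cite[Propositions 4.7 and 4.9]{L3}, on $V^\Gamma$ we have
$$[Y(X_\alpha^+,x_1),Y(X_\alpha^-,x_2)]=x_1^{-1}\delta(x_2/x_1)(t+x_2)Y(H_\alpha,x_2).$$
For all other pairs among the generators and the $H_\alpha$,
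$$Y(a,x_1)Y(b,x_2)=s_{ab}(t+x_1,t+x_2)Y(b,x_2)Y(a,x_1).$$
The factor is a unit of $\C((t))[[x_1,x_2]]$, since $q$ is not a root of unity, and $s_{aa}(t,t)=-1$ for $a=X_\alpha^\pm$. Give the mode $a_n$ weight $-n-\frac12$ if $a=X_\alpha^\pm$, and weight $-n-1$ otherwise. Then each relation exchanges $a_mb_n$ with a nonzero multiple of $b_na_m$, up to terms of lower weight and a possible contraction $\pm t(H_\alpha)_{m+n}$.

Modulo shorter monomials, any factor of $Y(a_1,x_1)\cdots Y(a_N,x_N)\one$ can be moved next to $\one$, so only negative modes contribute. Induction on length and weight now shows that the ordered monomials span $V_W$. This holds for any ordering of the currents, and the finite number of monomials of given length and weight does not depend on the ordering. So it suffices to prove independence with the currents $X$ placed first.

Suppose $\sum_\beta X_\beta f_\beta=0$, where $0\ne f_\beta\in\mathcal C$ and the $X_\beta$ are distinct ordered products of negative modes of the $X_\alpha^\pm$. Choose $X_\beta$ of maximal length $d$, and of maximal weight among those. Apply the $d$ modes dual to its factors, the dual of $(X_\alpha^\pm)_{-n-1}$ being $(X_\alpha^\mp)_n$, and move nonnegative modes to the right.

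An exchange never lowers an index, and nonnegative modes kill $\mathcal C$. So a term survives only if each of the $d$ new modes contracts with an old one to give a negative mode of some $H_\alpha$. In particular, only monomials of length $d$ contribute. Negative modes of $H_\alpha$ have nonnegative weight, while the total weight is at most zero. Hence only the leading terms of the relations contribute, and every contraction gives $(H_\alpha)_{-1}$. This singles out $\beta$ and leaves a nonzero multiple of $H_{\alpha_1}\cdots H_{\alpha_d}f_\beta$, contradicting Lemma \ref{lcartan}.

Thus $V_W$ is free for every non-trivial $W$. Let $W'$ be an irreducible highest weight module with the same $c$, on whose highest weight vector $\psi_{i,0}^2\neq1$. It is non-trivial, so $V_W\cong V_{W'}$, which is non-degenerate by part (d).
\end{proof}

\end{document}
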